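\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,url,hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\def\aut#1{\mathrm{Aut}(#1)}
\def\sym#1{\mathrm{Sym}(#1)}
\def\lmlt#1{\mathrm{LMlt}(#1)}
\def\tr{\triangleright}
\def\eps{\varepsilon}
\def\Z{\mathbb Z}
\def\F{\mathbb F}

\title{Universality of latin solutions of the Yang-Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every finite bijective nondegenerate solution of the Yang-Baxter equation is a homomorphic image of a subsolution of the double (that is, the $2$-cable) of a finite latin solution. Using exact factorizations of groups, we prove this with a latin solution that is simple and whose two components are orthogonal latin squares. In particular, the solvability theorems for latin quandles and for involutive solutions do not extend to bijective latin solutions. All finite involutive nondegenerate solutions arise in the same way from involutive latin solutions. A finite rack arises in this way from a finite latin quandle if and only if its left multiplication group is solvable.
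\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the class of finite \emph{latin} solutions of the Yang-Baxter equation, that is, of set-theoretic solutions $r(x,y)=(x\circ y,x\bullet y)$ for which the multiplication table of $\circ$ is a latin square. We determine how much of the general theory is already present in this class.

Latin solutions have been studied mainly in three cases. If $*$ denotes the left division of $\circ$, then derived, involutive and idempotent latin solutions are described by the quasigroups satisfying, respectively,
\begin{align}
    (x*y)*(x*z)&=x*(y*z),\label{Eq:Rack}\\
    (x*y)*(x*z)&=(y*x)*(y*z),\label{Eq:Rump}\\
    (x*y)*(x*z)&=(y*y)*(y*z).\label{Eq:Ward}
\end{align}
The first identity defines \emph{latin quandles}. Stein \cite{Stein} deduced from the classification of finite simple groups that a finite latin quandle has a solvable left multiplication group. The second identity is due to Rump \cite{Rump} and defines the \emph{latin rumples} of Bonatto, Kinyon, Stanovsk\'y and Vojt\v echovsk\'y \cite{BKSV}. In the finite case their left multiplication groups are solvable as well, by a theorem of Etingof, Schedler and Soloviev \cite[Theorem 2.15]{ESS}; the analogy between the two results is pointed out in \cite{BKSV}. The third identity defines the \emph{twisted Ward quasigroups} of Stanovsk\'y and Vojt\v echovsk\'y \cite{SV}, who showed that they all have the form $x*y=c\psi(x^{-1}y)$, where $\psi$ is an automorphism of a group. Here the group is arbitrary, but the operation $\bullet$ is constant, so the solutions are far from bijective.

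Little seems to be known about latin solutions in general, and the study of solutions in which one or both operations are quasigroups was recently proposed in \cite[Problem C]{ACM}. There are linear examples, cf. \cite{FT}, and there is Wada's solution $r(x,y)=(x^2y,y^{-1}x^{-1}y)$ on a group \cite{Wada}, which for a finite group is latin only if the order is odd. All finite bijective latin solutions in the literature known to us have solvable left multiplication groups. Since subsolutions and homomorphic images of finite latin solutions are latin, one might expect a small, self-contained class, with a structure theory that begins with a common generalization of the two solvability theorems.

In this paper we show that the opposite is true. The \emph{double} of a solution on $X$ is the solution on $X\times X$ obtained by replacing every strand with two parallel strands. A solution \emph{divides} another one if it is a homomorphic image of one of its subsolutions. Our main result, Theorem \ref{Th:main}, states that \emph{a finite solution divides the double of a finite bijective latin solution if and only if it is bijective and nondegenerate}. Moreover, the latin solution can be chosen simple, and such that $\circ$ and $\bullet$ form a pair of orthogonal latin squares. In linear terms, the Yang-Baxter operator of every finite bijective nondegenerate solution is obtained from a pair of orthogonal latin squares by a single step of fusion, cf. Corollary \ref{Cr:Fusion}.

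In Section \ref{sec:double} we recall the description of left nondegenerate solutions by an identity that contains \eqref{Eq:Rack}--\eqref{Eq:Ward}, and we calculate the double. A short example then shows that the square of every group is isotopic to a bijective latin solution, which already refutes solvability. In Section \ref{sec:factorized} we represent finite solutions in exactly factorized groups. The general facts of these two sections go back to \cite{Bachiller,LV,LYZ,Soloviev,WX}, and we prove them in the form that we need.

In Section \ref{sec:orthogonal} we attach to every exact factorization of a finite group $T$ a pair of orthogonal latin squares of order $|T|^4$ that solves the Yang-Baxter equation, and we prove the main theorem. It also follows that every finite skew brace embeds in a finite skew brace generated by a simple latin solution.

In Sections \ref{sec:involutive} and \ref{sec:derived} we solve the same problem for \eqref{Eq:Rump} and \eqref{Eq:Rack}, by two different constructions. The divisors of doubles of finite latin rumples are \emph{all finite involutive nondegenerate solutions}, cf. Theorem \ref{Th:Involutive}, and every finite solvable group embeds in the displacement group of a finite latin rumple. The divisors of doubles of finite latin quandles are \emph{precisely the finite racks with a solvable left multiplication group}, cf. Theorem \ref{Th:Derived}. Thus Stein's theorem is the only obstruction in the derived case.

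\section{Left nondegenerate braidings and their doubles}\label{sec:double}

We follow the terminology of \cite{SV}. All underlying sets are nonempty. Given a mapping $r:X^2\to X^2$, we write $r(x,y)=(x\circ y,x\bullet y)$ and $\lambda_x(y)=x\circ y$, and we denote by $r_i$ the mapping $X^n\to X^n$ that applies $r$ to the coordinates $i$, $i+1$. Then $r$ is a \emph{braiding}, or a set-theoretic solution of the Yang-Baxter equation, if
\begin{equation}\label{Eq:YB}
    r_1r_2r_1=r_2r_1r_2.\tag{YB}
\end{equation}
The mapping $r$ is \emph{left nondegenerate} if all $\lambda_x$ are bijective, and \emph{nondegenerate} if also all mappings $x\mapsto x\bullet y$ are bijective. It is \emph{latin} if $(X,\circ)$ is a quasigroup, \emph{derived} if $x\bullet y=x$, and \emph{involutive} if $r^2=1$. We call $r$ \emph{orthogonal} if it is bijective and both $(X,\circ)$ and $(X,\bullet)$ are quasigroups. This says that the two multiplication tables are orthogonal latin squares. The \emph{left multiplication group} of a left nondegenerate braiding is $\lmlt X=\langle\lambda_x:x\in X\rangle$.

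A \emph{subbraiding} of $(X,r)$ is a subset $Z$ with $r(Z^2)\subseteq Z^2$, and a \emph{homomorphism} is a mapping that preserves $\circ$ and $\bullet$. A braiding $(Y,s)$ \emph{divides} $(X,r)$ if it is a homomorphic image of a subbraiding of $(X,r)$. A braiding is \emph{simple} if the algebra $(X,\circ,\bullet)$ has exactly two congruences.

For a left nondegenerate mapping $r$, let
\begin{displaymath}
    x*y=L_x(y)=\lambda_x^{-1}(y),\qquad\qquad y\tr x=y\circ(x\bullet(x*y)).
\end{displaymath}
Then
\begin{equation}\label{Eq:r}
    r(x,y)=(u,\,u*(u\tr x)),\qquad\text{where } u=L_x^{-1}(y).
\end{equation}
Conversely, any left quasigroup $(X,*)$ and any binary operation $\tr$ on $X$ arise in this way from the mapping \eqref{Eq:r}. Define
\begin{displaymath}
    \bar r(x,y)=(y,\,y\tr x),\qquad J_n(x_1,\dots,x_n)=(x_1,\,\lambda_{x_1}(x_2),\,\dots,\,\lambda_{x_1}\cdots\lambda_{x_{n-1}}(x_n)).
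\end{displaymath}
The mappings $J_n$ are bijective, and \eqref{Eq:r} says that $J_2r=\bar rJ_2$. In particular, $r$ is bijective if and only if $(X,\tr)$ is a left quasigroup, and $r$ is involutive if and only if $y\tr x=x$. The following criterion is known, cf. \cite{LV,Soloviev}.

\begin{proposition}\label{Pr:Criterion}
A left nondegenerate mapping $r$ is a braiding if and only if the identities
\begin{align}
    (x*y)*(x*z)&=(y*(y\tr x))*(y*z),\label{Eq:C1}\\
    x*(y\tr z)&=(x*y)\tr(x*z),\label{Eq:C2}\\
    x\tr(y\tr z)&=(x\tr y)\tr(x\tr z)\label{Eq:C3}
\end{align}
hold. In that case $J_nr_i=\bar r_iJ_n$ for all $1\le i<n$.
\end{proposition}
\begin{proof}
The first coordinate of \eqref{Eq:YB} reads $\lambda_x\lambda_y=\lambda_{x\circ y}\lambda_{x\bullet y}$. Replacing $y$ with $x*y$ turns it into
\begin{equation}\label{Eq:C1a}
    \lambda_x\lambda_{x*y}=\lambda_y\lambda_{y*(y\tr x)},
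\end{equation}
whose inverse is \eqref{Eq:C1}. Suppose that this holds. Then $J_3r_1J_3^{-1}=\bar r_1$, while $J_3r_2J_3^{-1}$ sends $(a,b,c)$ to $(a,c,c\tr_ab)$, where $c\tr_ab=\lambda_a((a*c)\tr(a*b))$. After conjugation by $J_3$, the two sides of \eqref{Eq:YB} therefore send $(a,b,c)$ to
\begin{displaymath}
    (c,\ c\tr b,\ c\tr_b(b\tr a))\qquad\text{and}\qquad(c,\ c\tr_ab,\ (c\tr_ab)\tr_c(c\tr a)).
\end{displaymath}
The second coordinates agree if and only if every $\tr_a$ coincides with $\tr$, which is \eqref{Eq:C2}. The third coordinates then agree if and only if \eqref{Eq:C3} holds. The last claim follows from $J_2r=\bar rJ_2$, from \eqref{Eq:C2} and from $\lambda_x\lambda_y=\lambda_{x\circ y}\lambda_{x\bullet y}$.
\end{proof}

The identities \eqref{Eq:Rack}, \eqref{Eq:Rump} and \eqref{Eq:Ward} are the instances of \eqref{Eq:C1} with $y\tr x=y\circ x$, $y\tr x=x$ and $y\tr x=y$, respectively. Another choice of $\tr$ gives a bijective relative of twisted Ward quasigroups.

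\begin{example}\label{Ex:Square}
Let $T$ be any group. On the group $X=T\times T$ put $y\tr x=yx^{-1}y$ and
\begin{displaymath}
    (a,b)*(c,d)=(b^{-1}ad,\ b^{-1}c).
\end{displaymath}
Then $(X,*)$ is a quasigroup isotopic to $T\times T$, and $(X,\tr)$ is a left quasigroup satisfying \eqref{Eq:C3}. Every $L_x$ is the exchange of coordinates followed by a left translation of the group $X$, so \eqref{Eq:C2} holds. For $x=(a,b)$, $y=(c,d)$ and $z=(e,f)$ we get
\begin{displaymath}
    (x*y)*(x*z)=(c^{-1}a\cdot db^{-1}\cdot e,\ c^{-1}a\cdot f).
\end{displaymath}
Neither $c^{-1}a$ nor $db^{-1}$ changes when $(x,y)$ is replaced with $(y,y\tr x)$, which proves \eqref{Eq:C1}. We obtain a bijective latin braiding whose left multiplication group contains $T\times T$.
\end{example}

The \emph{double} of a braiding $(X,r)$ is the mapping
\begin{displaymath}
    r^{(2)}=r_2r_1r_3r_2
\end{displaymath}
on $X^4=X^2\times X^2$. It describes the crossing of two pairs of parallel strands, and it is a braiding on $X^2$ as a consequence of the braid relations.

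\begin{lemma}\label{Lm:Double}
Let $(X,r)$ be a left nondegenerate braiding. Then $J_2$ is an isomorphism from the double of $r$ onto the left nondegenerate braiding on $X^2$ given by
\begin{displaymath}
    (x,y)*(z,t)=(L_{x*y}L_x(z),\,L_{x*y}L_x(t)),\qquad (x,y)\tr(z,t)=(y\tr(x\tr z),\,y\tr(x\tr t)).
\end{displaymath}
\end{lemma}
\begin{proof}
Let $r'$, $\bar r'$ and $J_2'$ be the mappings attached to the two displayed operations. Directly from the definitions, $J_4=J_2'(J_2\times J_2)$ and $\bar r'=\bar r_2\bar r_1\bar r_3\bar r_2$. By Proposition \ref{Pr:Criterion} we have $J_4r^{(2)}=\bar r'J_4$. Since $\bar r'J_2'=J_2'r'$, this gives $(J_2\times J_2)r^{(2)}=r'(J_2\times J_2)$.
\end{proof}

\begin{lemma}\label{Lm:Necessary}
Let $(X,r)$ be a finite bijective latin braiding and let $(Y,s)$ divide its double. Then:
\begin{enumerate}
\item[(i)] $s$ is bijective and nondegenerate.
\item[(ii)] If $r$ is involutive then so is $s$.
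\item[(iii)] If $r$ is derived then $s$ is derived and $\lmlt Y$ is solvable.
\end{enumerate}
\end{lemma}
\begin{proof}
The double is bijective and left nondegenerate, and by finiteness so are its divisors. Every finite bijective left nondegenerate braiding is nondegenerate \cite{CCS}, which proves (i). If $r$ is involutive then so is the double, by Lemma \ref{Lm:Double}, and (ii) follows. If $r$ is derived then $r^{(2)}$ is the derived braiding with
\begin{equation}\label{Eq:DerivedDouble}
    (a,b)\circ(c,d)=(\lambda_a\lambda_b(c),\,\lambda_a\lambda_b(d)).
\end{equation}
Hence $s$ is derived and $\lmlt Y$ is a quotient of a subgroup of $\lmlt X$. The latter group is solvable by \cite{Stein}.
\end{proof}

\section{Braidings from factorized groups}\label{sec:factorized}

A \emph{factorized group} is a triple $(T,G,D)$, where $G$, $D$ are subgroups of a group $T$ such that $T=DG$ and $D\cap G=1$. A \emph{crossed $T$-set} is a set $X$ with a left action of $T$ and a mapping $\eps:X\to T$ such that $\eps(t\cdot x)=t\eps(x)t^{-1}$. For $x\in X$ we define $d_x\in D$ and $g_x\in G$ by
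\begin{displaymath}
    \eps(x)=d_xg_x^{-1}.
\end{displaymath}
When $X=T$ with the conjugation action, the next construction is that of Weinstein and Xu \cite{WX}, see also \cite{LYZ}.

\begin{proposition}\label{Pr:Crossed}
Let $(T,G,D)$ be a factorized group and $X$ a finite crossed $T$-set. Then
\begin{equation}\label{Eq:Crossed}
    r(x,y)=(u,\,d_u^{-1}\cdot x),\qquad\text{where } u=g_x\cdot y,
\end{equation}
is a bijective nondegenerate braiding, with $x*y=g_x^{-1}\cdot y$ and $y\tr x=\eps(y)^{-1}\cdot x$. Its double is isomorphic to the braiding \eqref{Eq:Crossed} of the crossed $T$-set $X^2$, where $T$ acts diagonally and $\eps(x,y)=\eps(x)\eps(y)$.
\end{proposition}
\begin{proof}
With the stated operations, \eqref{Eq:r} becomes \eqref{Eq:Crossed}. The group $T$ acts by automorphisms of the left quasigroup $(X,\tr)$, so $r$ is bijective and \eqref{Eq:C2}, \eqref{Eq:C3} hold. For all $x,y\in X$ we have
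\begin{equation}\label{Eq:Product}
    \eps(x)\eps(g_x\cdot y)=(d_xd_y)(g_xg_y)^{-1}.
\end{equation}
Let $r(x,y)=(u,v)$. Then $g_u\cdot v=\eps(u)^{-1}\cdot x$, so $\eps(u)\eps(g_u\cdot v)=\eps(x)\eps(u)$. Applying \eqref{Eq:Product} to both sides, we get $g_ug_v=g_xg_y$. Hence $\lambda_u\lambda_v=\lambda_x\lambda_y$, which is equivalent to \eqref{Eq:C1}, and $r$ is a braiding.

Next, $d_ug_u^{-1}=g_x\eps(y)g_x^{-1}=g_xd_y(g_ug_v)^{-1}$, that is, $d_u^{-1}g_x=g_vd_y^{-1}$. Thus $y$ and $v$ determine $d_u$, and therefore also $x=d_u\cdot v$. As $X$ is finite, $r$ is nondegenerate.

Finally, \eqref{Eq:Product} with $x*y$ in place of $y$ shows that $g_{(x,y)}=g_xg_{x*y}$ in the crossed set $X^2$. The two operations of $X^2$ are therefore those of Lemma \ref{Lm:Double}.
\end{proof}

The converse is a variant of the descriptions of nondegenerate braidings given by Soloviev \cite{Soloviev} and Bachiller \cite{Bachiller}. The following proof avoids the structure group.

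\begin{proposition}\label{Pr:Representation}
Every finite bijective nondegenerate braiding $(Y,s)$ is the braiding \eqref{Eq:Crossed} of a crossed $H$-set, for some finite factorized group $(H,G_H,D_H)$.
\end{proposition}
\begin{proof}
If $w=x*x$ then $x\circ w=x$, so $x\bullet w=x*(x\tr x)=w\tr w$ by \eqref{Eq:r} and \eqref{Eq:C2}. By nondegeneracy, $w$ determines $x$. The squaring mapping of $(Y,*)$ is thus injective.

Let $K=\aut{Y,\tr}$. It contains all $\lambda_x$, by \eqref{Eq:C2}. For $x\in Y$ define $E_x:K\to K$ by
\begin{displaymath}
    E_x(k)=k\lambda_{x'},\qquad\text{where } x'=k^{-1}(x).
\end{displaymath}
The inverse of the permutation $E_x(k)$ sends $x$ to $x'*x'$. Hence $E_x(k)$ determines $x'$, and then also $k$. So $E_x$ is a permutation of $K$. With $y'=k^{-1}(y)$, the identity \eqref{Eq:C1a} yields
\begin{displaymath}
    E_yE_x(k)=k\lambda_{x'}\lambda_{x'*y'}=k\lambda_{y'}\lambda_{y'*(y'\tr x')}=E_{y\tr x}E_y(k).
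\end{displaymath}
Let $H$ be the subgroup of $\sym K\times\sym Y$ generated by the elements $\tau_x=(E_x,\ y\mapsto x\tr y)$ for $x\in Y$ and $\tilde h=(k\mapsto hk,\ h)$ for $h\in K$. We have $\tilde h\tau_x\tilde h^{-1}=\tau_{h(x)}$ and, by the above calculation and \eqref{Eq:C3}, $\tau_y\tau_x\tau_y^{-1}=\tau_{y\tr x}$. Thus $Y$ is a crossed $H$-set with $\eps(x)=\tau_x^{-1}$.

The subgroup $G_H=\{\tilde h:h\in K\}$ is regular on $K$. If $D_H$ is the stabilizer of $1\in K$ in $H$, then $(H,G_H,D_H)$ is a factorized group. Since $E_x(1)=\lambda_x$, we have $\eps(x)\tilde\lambda_x\in D_H$, that is, $g_x=\tilde\lambda_x$. The operations $*$ and $\tr$ of the crossed set are therefore those of $s$.
\end{proof}

\begin{lemma}\label{Lm:Alternating}
Let $(H,G_H,D_H)$ be a finite factorized group and $m$ a positive multiple of $|H|$. Then there is a finite factorized group $(T,G,D)$ and an element $z\in D$ of order $2m$ such that:
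\begin{enumerate}
\item[(i)] $T$ is a nonabelian simple group and $G$, $D$ are proper subgroups,
\item[(ii)] $H\le T$, $G_H\le G$, $D_H\le D$ and $\langle H,z\rangle=H\times\langle z\rangle$,
\item[(iii)] $hz$ is conjugate to $z$ in $T$ for every $h\in H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega=(H/G_H\sqcup H)\times\Z_{2m}\times\Z_2$ and let $T$ be the alternating group on $\Omega$. Note that $|\Omega|\ge8$. Let $H$ act on the first factor by left multiplication and let $z$ add $1$ in the second factor. This is a faithful action of $H\times\langle z\rangle$, in which $H$ acts by even permutations.

The group $D_H\times\langle z\rangle$ acts freely on $\Omega$ with an even number $k$ of orbits. It is therefore contained in a regular permutation group $D\cong D_H\times\langle z\rangle\times\Z_k$. The Sylow $2$-subgroups of $D$ are not cyclic, so $D\le T$. Taking for $G$ the stabilizer of $(G_H,0,0)$ in $T$, we obtain a factorized group satisfying (i) and (ii).

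All cycles of $hz$ have length $2m$, so $hz$ is conjugate to $z$ in $\sym\Omega$. Each cycle of $z$ is an odd permutation commuting with $z$, and (iii) follows.
\end{proof}

\section{Orthogonal braidings}\label{sec:orthogonal}

Let $(T,G,D)$ be a finite factorized group. Our construction rests on the following property:
\begin{equation}\label{Eq:NoFusion}
    \text{no element $g\ne1$ of $G$ is conjugate in $T$ to an element of $D$.}
\end{equation}
Indeed, if $tgt^{-1}\in D$ and $t=d'g'$ with $d'\in D$, $g'\in G$, then $g'gg'^{-1}\in D\cap G=1$.

Let $N=T^8$ be the group of $2\times4$ arrays over $T$ with entrywise multiplication. Let $\sigma$ be the automorphism of $N$ that exchanges the two rows, and $\pi$ the automorphism that exchanges column $1$ with column $3$ and column $2$ with column $4$. They generate a Klein four-group. Consider the subgroups
\begin{displaymath}
    G_0=\left\{\begin{pmatrix}g_1&d_1&g_2&d_2\\a&a&b&b\end{pmatrix}\right\},\qquad\qquad
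    D_0=\left\{\begin{pmatrix}d_1&a&b&g_2\\a&g_1&d_2&b\end{pmatrix}\right\}
\end{displaymath}
of $N$, where in both cases $g_1,g_2$ range over $G$, $d_1,d_2$ over $D$, and $a,b$ over $T$. Both have order $|T|^4$. The first is invariant under $\pi$ and the second under $\sigma\pi$. Put
\begin{displaymath}
    \widehat T=N\rtimes\langle\sigma,\pi\rangle,\qquad \widehat G=G_0\langle\pi\rangle,\qquad \widehat D=D_0\langle\sigma\pi\rangle.
\end{displaymath}
For $t=(t_1,t_2,t_3,t_4)\in T^4$ let
\begin{displaymath}
    [t]=\begin{pmatrix}t\\t^{-1}\end{pmatrix}\sigma\in\widehat T.
\end{displaymath}
These elements are involutions, and for all $n,n',t,t'\in T^4$ we have
\begin{equation}\label{Eq:Class}
    \begin{pmatrix}n\\n'\end{pmatrix}[t]\begin{pmatrix}n\\n'\end{pmatrix}^{-1}=[\,ntn'^{-1}],
    \qquad\qquad [t][t']=\begin{pmatrix}tt'^{-1}\\t^{-1}t'\end{pmatrix}.
\end{equation}
Hence $X=\{[t]:t\in T^4\}$ is the conjugacy class of $\sigma$ in $\widehat T$. We regard it as a crossed $\widehat T$-set, with the conjugation action and with $\eps$ the inclusion.

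\begin{lemma}\label{Lm:Key}
With the above notation:
\begin{enumerate}
\item[(i)] $(\widehat T,\widehat G,\widehat D)$ is a factorized group.
\item[(ii)] Each of $G_0$, $D_0$ acts regularly on $X$.
\item[(iii)] If $x,y\in X$ and $xy\in G_0\cup D_0$, then $x=y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(n_{ij})\in G_0\cap D_0$. The entries $n_{11}$ and $n_{14}$ lie in $G\cap D$. Moreover, $n_{12}=n_{21}=n_{22}$ with $n_{12}\in D$, $n_{22}\in G$, and $n_{13}=n_{24}=n_{23}$ with $n_{13}\in G$, $n_{23}\in D$. So all entries are trivial. The images of $\widehat G$ and $\widehat D$ in $\widehat T/N$ also intersect trivially. Hence $\widehat G\cap\widehat D=1$, and $|\widehat G||\widehat D|=4|T|^8=|\widehat T|$.

(ii) The stabilizer of $\sigma$ in $N$ consists of the arrays with equal rows. In both $G_0$ and $D_0$, equality of the rows means that $g_1=a=d_1$ and $g_2=b=d_2$, so all entries are trivial. Now use $|G_0|=|D_0|=|X|$.

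(iii) By \eqref{Eq:Class}, in each column of $xy$ either entry is conjugate to the inverse of the other one. If $xy$ is written as a typical element of $G_0$ or of $D_0$, it follows that $g_1$ and $d_1$ are both conjugate to $a^{-1}$, and that $g_2$ and $d_2$ are both conjugate to $b^{-1}$. Then $xy=1$ by \eqref{Eq:NoFusion}.
\end{proof}

Denote by $\mathcal X(T,G,D)$ the braiding \eqref{Eq:Crossed} on $X$ determined by $(\widehat T,\widehat G,\widehat D)$.

\begin{theorem}\label{Th:Orthogonal}
Let $(T,G,D)$ be a finite factorized group. Then:
\begin{enumerate}
\item[(i)] $\mathcal X(T,G,D)$ is an orthogonal braiding of order $|T|^4$, and $(X,\circ)$ is isotopic to the group $G^2\times D^2\times T^2$.
\item[(ii)] If $T$ is a nonabelian simple group and $G$, $D$ are proper subgroups, then $\mathcal X(T,G,D)$ is simple.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Write $x\in X$ as $x=d_xg_x^{-1}$ with $d_x\in\widehat D$ and $g_x\in\widehat G$. Reduction modulo $N$ shows that $g_x\in G_0\pi$ and $d_x\in D_0\sigma\pi$. If $g_x=g_y$ then $xy=xy^{-1}=d_xd_y^{-1}\in D_0$. If $d_x=d_y$ then $xy=x^{-1}y=g_xg_y^{-1}\in G_0$. In both cases $x=y$ by Lemma \ref{Lm:Key}(iii). Comparing cardinalities, we see that $x\mapsto g_x$ is a bijection $X\to G_0\pi$ and $x\mapsto d_x$ is a bijection $X\to D_0\sigma\pi$.

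By Lemma \ref{Lm:Key}(ii), the mapping $x\mapsto g_x\cdot y=x\circ y$ is then bijective for every $y$, and the quasigroup $(X,\circ)$ is isotopic to $G_0\cong G^2\times D^2\times T^2$. For the same reason $u\mapsto d_u^{-1}\cdot x$ is bijective for every $x$. Composing with $y\mapsto u=x\circ y$, we see that $y\mapsto x\bullet y$ is bijective. The remaining conditions hold by Proposition \ref{Pr:Crossed}.

(ii) The group $\langle X\rangle\cap N$ is normal in $N=T^8$ and projects nontrivially to each factor. Hence $\langle X\rangle=N\langle\sigma\rangle$, and $X$ together with the elements $g_x$ generates $\widehat T$. Let $\theta$ be a congruence. By finiteness it is compatible with $*$, hence with $\tr$, and so it is invariant under the action of $\widehat T$.

Identify $X$ with $T^4$. By \eqref{Eq:Class}, $\theta$ is invariant under left and right translations of this group. Its blocks are therefore the cosets of a normal subgroup, which is the product of the factors indexed by some $I\subseteq\{1,2,3,4\}$. If $\theta$ is neither the equality nor the full relation, then invariance under $\pi$ forces $I=\{1,3\}$ or $I=\{2,4\}$, and the blocks have size $|T|^2$.

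Fix $x\in X$. For every $y$ in the block of $x$, the element $g_yg_x^{-1}\in G_0$ acts trivially on $X/\theta$. Since $T$ has trivial center, its columns outside $I$ are trivial. The number of such elements in $G_0$ is $|G|^2$ or $|D|^2$, which is less than $|T|^2$. This contradicts the injectivity of $y\mapsto g_y$.
\end{proof}

The choice $G=1$, $D=T$ gives an orthogonal braiding with $(X,\circ)$ isotopic to $T^4$, for an arbitrary finite group $T$. Proper factorizations are what we need for the main result.

\begin{theorem}\label{Th:main}
The following conditions are equivalent for a finite braiding $(Y,s)$:
\begin{enumerate}
\item[(i)] $s$ is bijective and nondegenerate,
\item[(ii)] $s$ divides the double of a finite bijective latin braiding,
\item[(iii)] $s$ divides the double of a finite simple orthogonal braiding.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{Lm:Necessary}. Assume (i). By Proposition \ref{Pr:Representation}, $s$ is the braiding of a crossed $H$-set $(Y,\eps)$ over a finite factorized group $(H,G_H,D_H)$. Let $m=|H||Y|$ and take $(T,G,D)$ and $z$ from Lemma \ref{Lm:Alternating}. The braiding $\mathcal X(T,G,D)$ is simple and orthogonal by Theorem \ref{Th:Orthogonal}. By Proposition \ref{Pr:Crossed}, its double is isomorphic to the braiding of the crossed $\widehat T$-set $X^2$, in which a pair is mapped to the product of its two entries.

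For every $y\in Y$ choose $c_y\in T$ such that
\begin{equation}\label{Eq:cy}
    c_yz=\eps(y)z\,c_y,
\end{equation}
and choose pairwise distinct elements $\ell_y\in T$. Given $h\in H$, $y\in Y$, $k\in\Z_m$ and $e\in T$, let
\begin{displaymath}
    \xi(h,y,k,e)=\bigl([\,t,e,\ell_y,1\,],\ [\,tz^{-1},e,\ell_y,1\,]\bigr)\in X^2,\qquad\text{where } t=h\,\eps(y)^kz^{2k}c_y.
\end{displaymath}
This pair determines its four parameters: we read off $e$ and $y$ directly, and then $k$ and $h$ from $tc_y^{-1}\in H\times\langle z\rangle$. Let $Z$ be the set of all such pairs and define a surjective mapping
\begin{displaymath}
    \varphi:Z\to Y,\qquad \varphi(\xi(h,y,k,e))=h\cdot y.
\end{displaymath}

Let $\xi=\xi(h,y,k,e)$, and write $\eps(\varphi(\xi))=dg^{-1}$ with $d=d_{\varphi(\xi)}\in D_H$ and $g=g_{\varphi(\xi)}\in G_H$. By \eqref{Eq:cy} we have $tzt^{-1}=h\eps(y)h^{-1}z=dzg^{-1}$. According to \eqref{Eq:Class}, the product of the two entries of $\xi$ is thus
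\begin{displaymath}
    \begin{pmatrix}dzg^{-1}&1&1&1\\z^{-1}&1&1&1\end{pmatrix}
    =\begin{pmatrix}dz&z^{-1}&1&1\\z^{-1}&1&1&1\end{pmatrix}
    \begin{pmatrix}g&z^{-1}&1&1\\1&1&1&1\end{pmatrix}^{-1}.
\end{displaymath}
Since $z\in D$, the two arrays on the right hand side belong to $D_0$ and $G_0$, respectively. They are therefore $d_\xi$ and $g_\xi$. Let $\xi(h',y',k',e')$ be another element of $Z$, with $t'=h'\eps(y')^{k'}z^{2k'}c_{y'}$. By \eqref{Eq:cy} we have $dz\,t'z=dh'\eps(y')^{k'+1}z^{2k'+2}c_{y'}$, and \eqref{Eq:Class} yields
\begin{align*}
    g_\xi\cdot\xi(h',y',k',e')&=\xi(gh',\,y',\,k',\,z^{-1}e'),\\
    d_\xi\cdot\xi(h',y',k',e')&=\xi(dh',\,y',\,k'+1,\,z^{-1}e').
\end{align*}
Hence $g_\xi$ and $d_\xi$ permute $Z$, and
\begin{displaymath}
    \varphi(g_\xi\cdot\zeta)=g_{\varphi(\xi)}\cdot\varphi(\zeta),\qquad\qquad
    \varphi(d_\xi^{-1}\cdot\zeta)=d_{\varphi(\xi)}^{-1}\cdot\varphi(\zeta)
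\end{displaymath}
for all $\xi,\zeta\in Z$. In view of \eqref{Eq:Crossed}, $Z$ is a subbraiding and $\varphi$ is a homomorphism onto $(Y,s)$.
\end{proof}

Two is the least possible number of parallel strands, because every divisor of a finite latin braiding is latin.

Restricting a cabled Yang-Baxter operator to an invariant subspace is known as \emph{fusion} \cite{KRS}. At the linear level, the homomorphic image in Theorem \ref{Th:main} becomes a restriction of this kind.

\begin{corollary}\label{Cr:Fusion}
Let $(Y,s)$ be a finite bijective nondegenerate braiding and $\F$ a field. Then there is a finite simple orthogonal braiding $(X,r)$ and an injective linear mapping $\iota:\F Y\to\F X\otimes\F X$ such that the linear extensions of $r^{(2)}$ and $s$ satisfy $r^{(2)}(\iota\otimes\iota)=(\iota\otimes\iota)s$.
\end{corollary}
\begin{proof}
Let $\varphi$ be a homomorphism from a subbraiding $Z$ of the double onto $Y$, and let $\iota(y)$ be the sum of the elements of $\varphi^{-1}(y)$. As $r^{(2)}$ permutes $Z^2$ and $s$ permutes $Y^2$, the fiber of $\varphi\times\varphi$ over $(y,y')$ is mapped by $r^{(2)}$ bijectively onto the fiber over $s(y,y')$.
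\end{proof}

Recall from \cite{GV} that a \emph{skew brace} is a set with two group operations $+$, $\odot$ such that $a\odot(b+c)=a\odot b-a+a\odot c$, and that it carries a braiding with $\lambda_a(b)=-a+a\odot b$ and $b\tr a=-b+a+b$.

\begin{corollary}\label{Cr:SkewBrace}
Every finite skew brace embeds in a finite skew brace that is generated by a simple orthogonal subbraiding.
\end{corollary}
\begin{proof}
A factorized group $(T,G,D)$ is a skew brace whose addition is the product of $T$ and in which $(dg^{-1})\odot t=dtg^{-1}$, cf. \cite{SmV}. Its braiding is \eqref{Eq:Crossed} for the conjugation action, and its normal subgroups are skew subbraces. Given a finite skew brace $B$, let $H=(B,+)\rtimes_\lambda(B,\odot)$, $G_H=\{(0,b):b\in B\}$ and $D_H=\{(b,b):b\in B\}$. Then $b\mapsto(b,0)=(b,b)(0,b)^{-1}$ embeds $B$ in the skew brace $H$, as in \cite{BG}. Embed $H$ in $T$ by Lemma \ref{Lm:Alternating}, and $T$ in $\widehat T$ as the upper left entry of $N$. Both embeddings respect the factorizations, and the image lies in the normal subgroup $N\langle\sigma\rangle=\langle X\rangle$.
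\end{proof}

\section{Involutive latin braidings}\label{sec:involutive}

The braiding $\mathcal X(T,G,D)$ is involutive only if $T$ is an elementary abelian $2$-group, so the involutive case needs another construction.

A \emph{brace} \cite{Rump-braces} is a skew brace with commutative addition. We now write its second operation as juxtaposition. Thus $ab=a+\lambda_a(b)$, the two groups have the same identity element $0$, and $\lambda$ is an action of the multiplicative group by automorphisms of the additive group. Inverses, involutions, subgroups and orbits refer to the multiplicative group and to this action. Call a permutation $f$ of a brace \emph{symmetric} if
\begin{equation}\label{Eq:Symmetric}
    f(a)=\lambda_a(f(a^{-1}))
\end{equation}
for every $a$. The following construction is related to the braidings of square order that Ced\'o and Okni\'nski \cite{CO} obtain from even functions on abelian groups.

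\begin{proposition}\label{Pr:Rumple}
Let $f$ be a symmetric permutation of a brace $A$ and let $\beta(a,b)=\lambda_a(f(a^{-1}b))$. Then $X=A\times A$ with
\begin{displaymath}
    (a,u)*(b,v)=\bigl(u^{-1}b,\ \lambda_u^{-1}(v+\beta(a,b))\bigr)
\end{displaymath}
is a quasigroup satisfying \eqref{Eq:Rump}. For $x=(a,u)$ and $y=(b,v)$ we have
\begin{equation}\label{Eq:TwoStep}
    L_{x*y}L_x(c,w)=\bigl(m^{-1}c,\ \lambda_m^{-1}(w+\beta(a,c)+\beta(b,c))\bigr),\qquad\text{where } m=u+v+\beta(a,b).
\end{equation}
\end{proposition}
\begin{proof}
Clearly $\beta(ca,cb)=\lambda_c(\beta(a,b))$, and \eqref{Eq:Symmetric} gives $\beta(b,a)=\lambda_b\lambda_{b^{-1}a}(f(a^{-1}b))=\beta(a,b)$. The mapping $\beta$ is bijective in the second variable, hence also in the first. If the product $(a,u)*(b,v)$ is prescribed, then for given $(a,u)$ we can solve uniquely for $b$ and then $v$, and for given $(b,v)$ we can solve uniquely for $u$ and then $a$. So $(X,*)$ is a quasigroup.

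The second coordinate $v'$ of $x*y$ satisfies $uv'=u+\lambda_u(v')=m$. Together with $\beta(u^{-1}b,u^{-1}c)=\lambda_u^{-1}(\beta(b,c))$, this gives \eqref{Eq:TwoStep}. The right hand side of \eqref{Eq:TwoStep} is symmetric in $x$ and $y$, which is \eqref{Eq:Rump}.
\end{proof}

A brace need not have a symmetric permutation. For instance, \eqref{Eq:Symmetric} forces $a=a^{-1}$ whenever $\lambda_a=1$. However, every finite brace can be enlarged to one that does.

\begin{lemma}\label{Lm:Symmetric}
Every finite brace $B$ is a subbrace of a finite brace with a symmetric permutation $f$ such that $f(0)=0$ and $f(b)+f(b)=0$ for all $b\in B$.
\end{lemma}
\begin{proof}
Replacing $B$ with its direct product with the brace of order $2$, we can assume that $n=|B|$ is even and that some $c\ne0$ is fixed by all $\lambda_b$. Let $W$ be the direct sum of $k$ copies of the regular $\F_2$-module of the multiplicative group of $B$, and let $\{e_b:b\in B\}$ be the standard basis of the first copy. Put $q=|W|=2^{nk}$. All estimates below are meant for $k$ sufficiently large. The set $A=W\times B$ is a brace under componentwise addition and the multiplication $(w,b)(w',b')=(w+b\cdot w',bb')$. It contains $W$ and $B$, and
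\begin{displaymath}
    \lambda_{(w,b)}(w',b')=\lambda_b(w',b')=(b\cdot w',\lambda_b(b')).
\end{displaymath}
We say that $(w,b)$ \emph{lies over} $b$. A subgroup of order $j$ in $B$ fixes exactly $q^{1/j}$ vectors of $W$. We define $f$ in four steps, always choosing values that have not been used yet.

\emph{Step 1.} For $b\in B$ let $f(b)=e_0+e_b\in W$. These $n$ values are distinct, they satisfy \eqref{Eq:Symmetric}, and they have the two properties required in the statement.

\emph{Step 2.} An involution of $A\setminus W$ lies over an involution $b\in B$, and there are $q^{1/2}$ involutions over $b$, namely the elements $(w,b)$ with $b\cdot w=w$. At least $q^{1/2}-nq^{1/4}$ vectors $w\in W$ have stabilizer exactly $\langle b\rangle$ in $B$, and then so do $(w,0)$ and $(w,c)$. Since $2(q^{1/2}-nq^{1/4})-n\ge q^{1/2}$, we can map the remaining involutions over $b$ injectively to unused elements with stabilizer $\langle b\rangle$. Then \eqref{Eq:Symmetric} holds for them, and the values chosen for different $b$ are different.

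\emph{Step 3.} At most $n^2q^{1/2}$ elements of $A$ have a nontrivial stabilizer in $B$. Hence at least $q-nq^{1/2}-n$ regular $B$-orbits in $A$ contain no value used so far. This number exceeds $(n-1)\lceil q/n\rceil$, so we can select $\lceil q/n\rceil$ disjoint families, each consisting of $n-1$ such orbits. As $n$ is even, the complete graph on $B$ is a disjoint union of $n-1$ perfect matchings. In each family, identify the $i$th orbit with the regular $B$-set $B$ and equip it with the $i$th matching.

Say that an oriented edge $(p,p')$ has \emph{type} $b$ if $p=\lambda_b(p')$. The reversed edge then has type $b^{-1}$. Each family contains exactly $n$ oriented edges of each type $b\ne0$, so altogether there are at least $q$ of them. Every $a\in A$ with $a\ne a^{-1}$ lies over some $b\ne0$, and only $q$ elements lie over $b$. We can thus assign distinct edges to the pairs $\{a,a^{-1}\}\subseteq A\setminus B$ with $a\ne a^{-1}$, and let $(f(a),f(a^{-1}))$ be the assigned edge, in such a way that this oriented edge has type $b$ when $a$ lies over $b$. Then \eqref{Eq:Symmetric} holds for $a$ and $a^{-1}$. The values are distinct because the edges are pairwise disjoint.

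\emph{Step 4.} The remaining elements are the nonzero $a\in W$. They satisfy $a=a^{-1}$ and $\lambda_a=1$, so \eqref{Eq:Symmetric} holds for them automatically. Map them bijectively onto the unused elements of $A$.
\end{proof}

\begin{theorem}\label{Th:Involutive}
A finite braiding divides the double of a finite involutive latin braiding if and only if it is involutive and nondegenerate.
\end{theorem}
\begin{proof}
The direct implication is in Lemma \ref{Lm:Necessary}. Let $(Y,s)$ be finite, involutive and nondegenerate. By \cite{CGS}, $Y$ is a subbraiding of a finite brace $B$, so that $y*y'=\lambda_y^{-1}(y')$ for $y,y'\in Y$. Take $A$ and $f$ from Lemma \ref{Lm:Symmetric}. The quasigroup $(X,*)$ of Proposition \ref{Pr:Rumple}, together with $y\tr x=x$, defines an involutive latin braiding. We describe its double as in Lemma \ref{Lm:Double}.

For $a\in B$ and $y\in Y$ let $\xi(a,y)=((a,y),(a,0))\in X^2$. If $a,c\in B$ then $\beta(a,a)=0$ and $\beta(a,c)+\beta(a,c)=0$. Therefore \eqref{Eq:TwoStep} gives
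\begin{displaymath}
    \xi(a,y)*\xi(c,y')=\xi(y^{-1}c,\ y*y').
\end{displaymath}
The finite set of all $\xi(a,y)$ is thus a subbraiding, and $\xi(a,y)\mapsto y$ is a homomorphism onto $Y$.
\end{proof}

Involutive latin braidings are automatically orthogonal \cite[Section 3]{BKSV}. The \emph{displacement group} of a latin rumple is the subgroup of $\lmlt X$ generated by all $L_xL_y^{-1}$.

\begin{corollary}\label{Cr:Dis}
A finite group embeds in the displacement group of a finite latin rumple if and only if it is solvable.
\end{corollary}
\begin{proof}
Solvability is necessary by \cite[Theorem 2.15]{ESS}. Every finite solvable group embeds in the multiplicative group of a finite brace \cite{CJR}, hence, by Lemma \ref{Lm:Symmetric}, in that of a finite brace $A$ with a symmetric permutation. In the latin rumple of Proposition \ref{Pr:Rumple}, the displacements $L_{(0,u^{-1})}L_{(0,0)}^{-1}:(b,v)\mapsto(ub,\lambda_u(v))$, $u\in A$, form a copy of the multiplicative group of $A$.
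\end{proof}

\section{Derived latin braidings}\label{sec:derived}

The derived nondegenerate braidings are the mappings $r(x,y)=(x\circ y,x)$ for which $(X,\circ)$ is a \emph{rack}, that is, all $\lambda_x$ are automorphisms of $(X,\circ)$. Such a braiding is latin if and only if $(X,\circ)$ is a latin quandle.

Fix a finite set $I$ and let $F$ be the free group with basis $\{f_i:i\in I\}$. By a \emph{marked quandle} we mean a finite group $\Gamma$, a subset $X\subseteq\Gamma$ that is a quasigroup under $x\circ y=xyx^{-1}$, and elements $a_i,b_i\in X$ for $i\in I$. It determines a homomorphism $\eta:F\to\Gamma$, $f_i\mapsto a_ib_i$, whose kernel we call the \emph{kernel} of the marked quandle. The group $F$ acts on $X$ by $w\cdot x=\eta(w)x\eta(w)^{-1}$.

\begin{lemma}\label{Lm:Marked}
Let $(\Gamma,X,a_i,b_i)$ be a marked quandle with kernel $R$ and let $p$ be a prime. Then there is a marked quandle $(\Gamma',X',a_i',b_i')$ such that:
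\begin{enumerate}
\item[(i)] its kernel is contained in $[R,R]R^p$,
\item[(ii)] if $w\in F$ and $w\cdot a_i'=a_j'$, then $i=j$ and $w\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an odd prime $\ell$ that does not divide $p|\Gamma|$, and a finite field $\F$ of characteristic $p$ with an element $\omega$ of multiplicative order $\ell$. The matrices
\begin{displaymath}
    M_k=\begin{pmatrix}0&\omega^k\\\omega^{1-k}&0\end{pmatrix},\qquad k\in\Z_\ell,
\end{displaymath}
satisfy $M_k^2=\omega$ and $M_jM_kM_j^{-1}=M_{2j-k}$. They therefore form a latin quandle $\mathcal M$ under conjugation. Note that $M_0M_1$ fixes the first basis vector $v_1$ of $\F^2$.

The group $\Gamma\times\langle\mathcal M\rangle$ acts on $\F\Gamma\otimes\F^2$. Let $V$ and $V'$ each be a direct sum of copies of this module indexed by $I$, and let $e_i\in V$, $e_i'\in V'$ be the vector $1\otimes v_1$ in the $i$th copy. Put
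\begin{displaymath}
    \Gamma'=(V\oplus V')\rtimes(\Gamma\times\langle\mathcal M\rangle),\qquad\qquad X'=(V\oplus V')\times X\times\mathcal M.
\end{displaymath}
For $\alpha\in X\times\mathcal M$, the power $\alpha^{2|\Gamma|}$ acts as the scalar $\omega^{|\Gamma|}\ne1$, so $1-\alpha$ is invertible on $V\oplus V'$. Conjugation in $\Gamma'$ is given by
\begin{equation}\label{Eq:Conj}
    (u,\gamma)(v,\alpha)(u,\gamma)^{-1}=\bigl((1-\gamma\alpha\gamma^{-1})u+\gamma v,\ \gamma\alpha\gamma^{-1}\bigr).
\end{equation}
As $X\times\mathcal M$ is a quasigroup, it follows that $X'$ is a quasigroup, too. Define $a_i',b_i'\in X'$ by
\begin{displaymath}
    a_i'=(e_i',\,a_i,\,M_0),\qquad\qquad a_i'b_i'=(e_i,\,a_ib_i,\,M_0M_1),
\end{displaymath}
and let $\eta':F\to\Gamma'$ be the corresponding homomorphism.

The vectors $e_i$ form a basis of a free $\F_p\Gamma$-module $U\subseteq V$ on which $M_0M_1$ acts trivially. Hence $\eta'(w)=(u_w,\eta(w),(M_0M_1)^{k})$ for some $k$, where $w\mapsto(u_w,\eta(w))$ is the homomorphism $F\to U\rtimes\Gamma$ with $f_i\mapsto(e_i,\eta(f_i))$. This is the Magnus homomorphism \cite{Magnus} modulo $p$, and its kernel is $[R,R]R^p$. (Indeed, $u_w$ is the $1$-chain over $\F_p$ traced by $w$ in the Cayley graph of $F/R$, and the first homology group of this graph over $\F_p$ is $R/[R,R]R^p$.) This proves (i).

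By \eqref{Eq:Conj} and since $u_w\in V$, the $V'$-component of $w\cdot a_i'$ is $\eta(w)e_i'$. It is equal to $e_j'$ only if $i=j$ and $\eta(w)=1$, which proves (ii).
\end{proof}

\begin{theorem}\label{Th:Derived}
A finite braiding $(Y,s)$ divides the double of a finite derived latin braiding if and only if it is derived and nondegenerate and $\lmlt Y$ is solvable.
\end{theorem}
\begin{proof}
The direct implication is in Lemma \ref{Lm:Necessary}. For the converse, take $I=Y$ and let $F$ act on $Y$ through the homomorphism $F\to\lmlt Y$, $f_y\mapsto\lambda_y$. Choose a series $\lmlt Y=H_0>H_1>\dots>H_n=1$ in which $H_{k+1}$ is normal of prime index $p_k$ in $H_k$. If a subgroup $R\le F$ is mapped into $H_k$, then $[R,R]R^{p_k}$ is mapped into $H_{k+1}$. Starting with $\Gamma=1$ and applying Lemma \ref{Lm:Marked}(i) with $p_0,\dots,p_{n-1}$, we thus obtain a marked quandle whose kernel $R$ acts trivially on $Y$. Apply the lemma once more, with any prime, and call the result $(\Gamma,X,a_y,b_y)$.

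Let $Z=\{(w\cdot a_y,w\cdot b_y):w\in F,\ y\in Y\}\subseteq X^2$. By Lemma \ref{Lm:Marked}(ii), the mapping
\begin{displaymath}
    \varphi:Z\to Y,\qquad \varphi(w\cdot a_y,w\cdot b_y)=w\cdot y
\end{displaymath}
is well-defined. It is surjective and commutes with the action of $F$. By \eqref{Eq:DerivedDouble}, the left translation by $\xi=(w\cdot a_y,w\cdot b_y)$ in the double of $X$ is the diagonal action of $wf_yw^{-1}$. This element preserves $Z$, and it acts on the rack $Y$ as $\lambda_{w\cdot y}=\lambda_{\varphi(\xi)}$. Hence $Z$ is a subbraiding and $\varphi$ is a homomorphism.
\end{proof}

We finish by showing that the results have no direct counterpart for braidings that are not bijective.

\begin{remark}
(a) In an idempotent latin braiding the operation $\bullet$ is constant \cite[Section 3]{SV}. The same is then true in its double and in all divisors of the double. Hence the idempotent left nondegenerate braiding $s(x,y)=(y,y)$ on two points does not divide the double of any idempotent latin braiding.

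(b) Some finite left nondegenerate braidings do not divide the double of any finite latin braiding at all. In a latin braiding, \eqref{Eq:C1} with $y=x$ implies $x\tr x=x$. Writing $S_x(z)=x\tr z$, we then have $(x,y)\tr(x,y)=(y\tr x,(y\tr x)\tr y)$ in the double, and \eqref{Eq:C3} gives
\begin{displaymath}
    S_{(y\tr x)\tr y}S_{y\tr x}=S_{y\tr x}S_y=S_yS_x.
\end{displaymath}
So the identity $(\xi\tr\xi)\tr\zeta=\xi\tr\zeta$ holds in the double and in its divisors. It fails for the braiding $s(x,y)=(y,y\tr x)$ on $\{0,1\}$ in which $\tr$ is the Boolean implication.
\end{remark}

\end{document}
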